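\documentclass[11pt]{article}
\usepackage{theorem,amsmath,amssymb}
\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\demobox}{\vrule height6pt width6pt depth0pt}
\newenvironment{demo}[1][Proof.]{\noindent{\it #1}}
{{\unskip\nobreak\hfil\qquad\demobox\parfillskip=0pt\par}\medskip}

\newcommand{\tens}{\otimes}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rig}{\mathit{rig}}
\newcommand{\Fet}{\mathrm{Fet}}
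\newcommand{\Prj}{\mathrm{Prj}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\fet}{\mathrm{fet}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Wd}{W^\dagger\Omega}

\begin{document}

\title{\bf Integral $p$-adic cohomology theories modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a field of characteristic $p>0$. How much integral
structure can the rigid cohomology of varieties over $k$ carry, if that
structure is to satisfy finite \'etale descent? Grothendieck
\cite[\S1.7]{Grothendieck} asked for an integral $p$-adic theory with
good finiteness properties, and for proper smooth varieties
crystalline cohomology is one. Abe and Crew \cite{AC} showed that
there is nothing comparable on a smooth affine curve. On its finite
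\'etale site, rigid cohomology with or without supports has no
``globally perfect model,'' that is, no integral model whose complexes
of sections are perfect of uniformly bounded amplitude. They also
report an argument of Bhatt for the affine line. Ertl, Shiho and Sprang
\cite{ESS} proved that log crystalline cohomology is incompatible with
Galois descent. For constructions with other kinds of descent, see
\cite{ESS} for the cdh topology and \cite{MRS} for the tame topology.

These obstructions depend on the finiteness of the torsion. They leave
open a weaker possibility: a theory with descent whose \emph{image} in
rigid cohomology is a lattice. As recalled in \cite{AC}, Davis, Langer
and Zink conjectured that their overconvergent de Rham-Witt complex
$\Wd$ \cite{DLZ} is such a theory. Ertl and Shiho \cite{ES} found
counterexamples in the $H^1$ of curves, and Caro and D'Addezio
\cite{CDA} have since explained these examples as part of a study, in
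terms of slopes, of the map from rigid to crystalline cohomology. These
results concern particular complexes, and one could still hope to do
better with another.

We show that no theory with finite \'etale descent gives lattices, and
we find exactly the degrees and slopes of $H_\rig$ in which this
failure is unavoidable. There are three results.
\begin{itemize}
\item The theorem of Abe and Crew holds in every dimension, with
  arbitrary singularities, and with finite generation in place of
  global perfection. It suffices that the variety have a dominant map
  to $\bA^1$ (theorem \ref{thm:fg}).
\item In dimension at least $2$ no condition on the torsion is needed.
  Let $X$ be smooth affine of dimension $d$, let $2\le n\le d$, and let
  $\lambda$ be rational with $0\le\lambda<n-1$. Some finite \'etale
  cover of $X$ has a nonzero class of degree $n$ and slope $\lambda$
  that is infinitely $p$-divisible in \emph{every} integral theory with
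  finite \'etale descent. With compact supports the same holds in all
  degrees $d+2\le n\le 2d$ and all slopes $n-d\le\lambda\le d$. This is
  our main theorem (\ref{thm:main}).
\item The bound $n-1$ is sharp. If $k$ is perfect there is a theory on
  smooth quasiprojective varieties, with full \'etale descent, that
  gives a lattice in the part of $H^n_\rig$ of slope $\ge n-1$ for
  every $n$ (theorem \ref{thm:sharp}). In particular it gives lattices
  in $H^1_\rig$, where $\Wd$ does not.
\end{itemize}
In the second statement a theory need only be defined on smooth
projective $X$-schemes. It is not assumed to have products or a
Frobenius structure, or to be related to crystalline cohomology.
The finite \'etale site of $X$ alone would not be enough, as we show in
section \ref{sec:examples}.

The divisibility comes from abelian varieties. The slope zero part of
an ordinary elliptic curve is a $p$-divisible sheaf for the finite
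\'etale topology. Affine schemes have $p$-cohomological dimension at
most $1$, so the derived tensor square of this sheaf even has a
$p$-divisible group of global sections. By the Breen-Deligne resolution
the tensor square is built from finitely many varieties in each degree.
A map from it to rigid cohomology therefore lifts to any integral
theory, once a single denominator is cleared. The theory in the third
statement is assembled from the derived Frobenius eigenspaces of $\Wd$.
These are overconvergent variants of syntomic complexes, and of the
fractional Tate twists introduced in \cite{CDA}.

\section{Integral Models}
\label{sec:models}

Let $W$ be a Cohen ring of $k$ and $K_0$ its fraction field. Let
$\Lambda$ be a complete noetherian local domain with residue field $k$
and fraction field $K$ of characteristic zero, and fix a map
$W\to\Lambda$ lifting the identity of $k$. We write $H^\cdot$ for
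either $H^\cdot_\rig$ or $H^\cdot_{\rig,c}$, with coefficients in
$K_0$. For schemes over $\bF_p$ the coefficients are $\bQ_p$. A class
\emph{has slope $\lambda$} if, after extension to an algebraic closure
$\bar k$, it lies in the summand of slope $\lambda$.

We use freely Poincar\'e duality and the localization sequence for
compact supports. For smooth schemes, or with compact supports, we also
use finiteness, the K\"unneth formula and invariance under extension of
$k$; see \cite{B1,B2}. Two consequences will recur. Pullback by a
finite surjective morphism of smooth schemes of the same pure dimension
is injective, since it multiplies the Poincar\'e pairing by the degree.
And the $H^1_\rig$ of a smooth curve injects into that of a dense open
subset.

Let $X$ be a separated $k$-scheme of finite type. As in \cite{AC},
$\Fet(X)$ is its finite \'etale site and $X_\fet$ the associated topos.
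When $X$ is smooth and affine we also use the category $\Prj(X)$ of
smooth projective $X$-schemes. Its coverings are the finite surjective
families of finite \'etale morphisms. All morphisms in $\Prj(X)$ are
proper, so both kinds of $H^\cdot$ are presheaves on it. If $Y$ is in
$\Fet(X)$ then $\Prj(Y)=\Prj(X)/Y$. Restriction from $\Prj(Y)$ to
$\Fet(Y)$ is exact, commutes with tensor products, and preserves the
cohomology of $Y$.

\begin{defn}\label{defn:model}
  Let $\mathcal C$ be $\Fet(X)$ or $\Prj(X)$. A \emph{model} of
  $H^\cdot$ on $\mathcal C$ is an object $M$ of
  $D^+(\mathcal C,\Lambda)$ with isomorphisms
  \[
    H^n(Y,M)\tens_\Lambda K\simeq H^n(Y)\tens_{K_0}K
  \]
  functorial in $Y\in\mathcal C$. We denote by $L^n(Y,M)$ the image of
  $H^n(Y,M)$ in $H^n(Y)\tens K$. A class in $H^n(Y)$ is
  \emph{divisible in $M$} if it lies in the $K$-span of the image of
  the largest $p$-divisible subgroup of $H^n(Y,M)$.
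\end{defn}

This is the definition of \cite{AC} without the finiteness condition.
The largest $p$-divisible subgroup is a $\Lambda$-submodule. So if
$\gamma\ne0$ is divisible in $M$, then $L^n(Y,M)$ contains
$\Lambda[1/p]\,c\gamma$ for some nonzero $c\in\Lambda$, and is not
finitely generated. Moreover $H^n(Y,M)$ is then neither $p$-adically
separated nor derived $p$-complete.

Fix an elliptic curve $E/\bF_p$ whose Frobenius satisfies $F^2-F+p=0$;
one exists by Honda-Tate theory \cite{Tate}. It is ordinary, and its
Verschiebung $V=1-F$ is \'etale.

\begin{thm}\label{thm:divisible}
  Let $G_1=E$ and let $\xi_1\in H^1_\rig(G_1)$ have slope $0$. Let
  $\xi_2\in H^1_\rig(G_2)$, where either
  \begin{itemize}
  \item $G_2=E$ and $\xi_2$ has slope $0$, or
  \item $G_2$ is an abelian variety over $\bF_p$ of $p$-rank zero.
  \end{itemize}
  Let $Y$ be a smooth affine $k$-scheme with morphisms $g_i:Y\to G_i$.
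  For any $\beta\in H^{n-2}(Y)$, the class
  $\beta\cup g_1^*\xi_1\cup g_2^*\xi_2\in H^n(Y)$ is divisible in every
  model of $H^\cdot$ on $\Prj(Y)$.
\end{thm}

We keep this notation until the end of the section. The first step is
to construct a complex with $p$-divisible $H^0$.

\begin{lemma}\label{lemma:cd}
  Let $\cF$ and $\cQ$ be sheaves of $\bF_p$-vector spaces on $\Fet(Y)$.
  \begin{itemize}
  \item $H^q(Y_\fet,\cF)=0$ for $q\ge2$.
  \item If $\cQ$ has a finite filtration whose graded pieces are
    quotients of the abelian sheaf $\cO$, then
    $H^1(Y_\fet,\cF\tens_{\bF_p}\cQ)=0$.
  \end{itemize}
\end{lemma}
\begin{demo}
  We may assume that $Y$ is connected. If $Y'\to Y$ is Galois with
  group $\Gamma$ then $\cO(Y')$ has an element of trace $1$. Hence any
  $\cO(Y')$-module with a semilinear action of $\Gamma$ is
  $\Gamma$-acyclic. In the limit over $Y'$ we find that every
  $\cO$-module on $\Fet(Y)$ is acyclic. The Artin-Schreier sequence is
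  exact on $\Fet(Y)$, so
  \[
    0\to\cF\to\cF\tens_{\bF_p}\cO\to\cF\tens_{\bF_p}\cO\to0
  \]
  is an acyclic resolution. This proves the first assertion. It follows
  that $\cQ\mapsto H^1(Y_\fet,\cF\tens\cQ)$ is right exact. This
  functor vanishes on $\cO$, whence the second assertion.
\end{demo}

The next lemma is a device going back to Abhyankar and Katz; see
\cite{Kedlaya}.

\begin{lemma}\label{lemma:curve}
  Let $C$ be a smooth connected curve over $\bF_p$ and $f$ a rational
  function on $C$ that is not a $p$-th power. After shrinking $C$,
  there is a finite \'etale $x:C\to\bA^1$ such that $x-f$ is the $p$-th
  power of a regular function.
\end{lemma}
\begin{demo}
  Shrink $C$ so that it is affine, $f$ is regular and $df$ has no
  zeros. Choose $h\in\cO(C)$ with a pole at each point at infinity, and
  put $x=f+h^{pN}$. Then $dx=df$, and for $N\gg0$ the function $x$ has
  a pole at each point at infinity.
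\end{demo}

For an abelian variety $G/\bF_p$ we write $\underline G$ for the sheaf
$Z\mapsto G(Z)$ on $\Prj(Y)$, or for its restriction to $\Fet(Y)$. It
is represented by $Y\times G$.

\begin{lemma}\label{lemma:prank}
  If $G$ has $p$-rank zero, then $p$ is injective on $\underline G$.
  On $\Fet(Y)$ the sheaf $\underline G/p$ has a finite filtration whose
  graded pieces are quotients of $\cO$.
\end{lemma}
\begin{demo}
  The first claim holds because $G[p]$ is infinitesimal and our schemes
  are reduced. The Cartier dual of $G[p]$ is infinitesimal as well, so
  multiplication by $p$ is a composite of isogenies $\phi:G'\to G''$
  with kernel $\alpha_p$. It is enough to show that the cokernel of
  each $\underline G'\to\underline G''$ is $\cO/\cO^p$. For affine $Z$
  the coboundary gives an injection
  \[
    \partial:G''(Z)/\phi G'(Z)\to
    H^1_{\mathrm{fppf}}(Z,\alpha_p)=\cO(Z)/\cO(Z)^p ,
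  \]
  and we must show that $\partial$ is locally surjective.

  The differential of $\phi$ is not surjective. Choose a smooth
  connected locally closed curve $C\subset G''$ through the origin,
  with tangent line not in the image of this differential. The
  inclusion of $C$ does not lift to $G'$, even generically. Indeed a
  rational lift would extend to $C$, since $G'$ is proper, and would
  send the origin to the origin, contrary to the choice of tangent
  line. So at the generic point of $C$ the $\alpha_p$-torsor $\phi$ is
  given by a function that is not a $p$-th power. By lemma
  \ref{lemma:curve} we can shrink $C$ so that $\partial(C\to G'')$ is
  represented by a finite \'etale $x:C\to\bA^1$. Now let $h\in\cO(Z)$.
  Then $Z'=Z\times_{h,\bA^1,x}C$ is a finite \'etale cover of $Z$, and
  $\partial(Z'\to C\to G'')=h$.
\end{demo}

Let $u\in\bZ_p^\times$ be the unit root of $t^2-t+p$. The element
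\[
  e=(F-1+u)/(2u-1)
\]
is an idempotent endomorphism of $\underline E\tens\bZ_p$. Its image
$\cE$ is the summand on which $F=u$. Put $\cG=\cE$ in the first case of
theorem \ref{thm:divisible}, and $\cG=\underline G_2\tens\bZ_p$ in the
second. Then
\[
  N=\cE\tens^L_{\bZ_p}\cG\qquad\text{is a direct summand of}\qquad
  T=(\underline G_1\tens^L_\bZ\underline G_2)\tens\bZ_p .
\]

\begin{prop}\label{prop:N}
  The group $H^0(Y,N)$ is $p$-divisible.
\end{prop}
\begin{demo}
  It suffices to show that $H^0(Y,N\tens^L\bF_p)=0$. The isogeny $V$ is
  finite \'etale, hence surjective on $\underline E$. On $\cE$ we have
  $p=uV$, so $p$ is surjective on $\cE$. Thus
  $\cE\tens^L\bF_p\simeq\cF[1]$, where $\cF$ is the $p$-torsion subsheaf
  of $\cE$. In the two cases $N\tens^L\bF_p$ is therefore
  \[
    (\cF\tens_{\bF_p}\cF)[2]\qquad\text{and}\qquad
    (\cF\tens_{\bF_p}\underline G_2/p)[1]
  \]
  respectively. Lemmas \ref{lemma:cd} and \ref{lemma:prank} give the
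  vanishing.
\end{demo}

The second step is to map $T$ to a model. We use the Breen-Deligne
resolution \cite[Thm.~4.5]{Scholze}. This is a resolution
$B_\cdot(A)\to A$, functorial in the abelian group $A$, in which
\[
  B_0(A)=\bZ[A],\qquad B_a(A)=\bigoplus_j\bZ[A^{r_{a,j}}] ,
\]
the sums being finite and the $r_{a,j}$ independent of $A$. By
functoriality it applies to sheaves. By Yoneda's lemma the components
of its differentials are formal $\bZ$-linear combinations of integer
matrices. Replace each $\bZ[A^r]$ by $\bZ^r$, and each formal
combination of matrices by its value. This gives a complex
$\Sigma_\cdot$ of finite free abelian groups with $\Sigma_0=\bZ$. The
following is a form of the classical computation of the rational stable
homology of Eilenberg-MacLane spaces.

\begin{lemma}\label{lemma:Sigma}
  The homology of $\Sigma_\cdot\tens\bQ$ is $\bQ$ in degree $0$, and
  zero in other degrees.
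\end{lemma}
\begin{demo}
  Let $A$ be a simplicial abelian group whose only homotopy group is
  $\bZ$, in degree $m>0$. The total complex of $B_\cdot(A)\tens\bQ$ has
  homology $\bQ$, in degree $m$. Consider its spectral sequence with
  $E^1_{a,q}=\bigoplus_jH_q(A^{r_{a,j}},\bQ)$. In the range $q<2m$ only
  two rows are nonzero. Row $0$ is the exact complex
  $B_\cdot(0)\tens\bQ$, and row $m$ is $\Sigma_\cdot\tens\bQ$. So for
  $a<m$ the group $H_a(\Sigma_\cdot\tens\bQ)$ is the total homology in
  degree $a+m$. Now let $m$ grow.
\end{demo}

Let $\tau:\bZ_p[Y\times G_1\times G_2]\to T$ be the tensor product of
the two augmentations. The use of such resolutions to pass from the
cohomology of an abelian variety to Ext groups is familiar from
\cite{BBM}.

\begin{prop}\label{prop:lift}
  For any model $M$ of $H^\cdot$ on $\Prj(Y)$, the image of
  \[
    \tau^*:\Ext^n_{\bZ_p}(T,M)\tens_\Lambda K\to
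    H^n(Y\times G_1\times G_2)\tens K
  \]
  contains $U^n=H^{n-2}(Y)\tens H^1_\rig(G_1)\tens H^1_\rig(G_2)\tens K$.
\end{prop}
\begin{demo}
  The object $T$ is represented by the total complex $T_\cdot$ of
  $B_\cdot(\underline G_1)\tens B_\cdot(\underline G_2)\tens\bZ_p$.
  Each $T_a$ is a finite sum of sheaves
  $\bZ_p[Y\times G_1^r\times G_2^s]$. As $M$ is bounded below, there is
  a convergent spectral sequence
  \[
    E_1^{a,b}=\Ext^b_{\bZ_p}(T_a,M)\tens_\Lambda K\
    \Longrightarrow\ \Ext^{a+b}_{\bZ_p}(T,M)\tens_\Lambda K
  \]
  with edge map $\tau^*$. Because the sums are finite, $E_1^{a,b}$ is
  the sum of the corresponding spaces
  $H^b(Y\times G_1^r\times G_2^s)\tens K$. The differential $d_1$ is a
  linear combination of pullback maps, so it can be computed in
  $H^\cdot$.

  Multiplication by $2$ on $G_1$ and on $G_2$ induces two commuting
  endomorphisms of $T_\cdot$, hence of the spectral sequence. It acts
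  on $H^q_\rig(G_i^r)$ by $2^q$. By the K\"unneth formula both
  endomorphisms are diagonalizable on $E_1$, so the part on which both
  act by $2$ is a direct summand of the spectral sequence. We have
  $H^1_\rig(G_i^r)=\Hom(\bZ^r,H^1_\rig(G_i))$, compatibly with integer
  matrices. Row $b$ of the summand is therefore
  \[
    \Hom(\Sigma_\cdot\tens\Sigma_\cdot,\,U^b).
  \]
  By lemma \ref{lemma:Sigma} its cohomology is $U^b$ in column $0$, and
  zero elsewhere. So the summand degenerates at $E_2$, and all of $U^n$
  survives.
\end{demo}

\begin{demo}[Proof of theorem \ref{thm:divisible}.]
  Put $\eta=\beta\tens\xi_1\tens\xi_2$. By proposition \ref{prop:lift}
  there are a morphism $v:T\to M[n]$ and a nonzero $c\in\Lambda$ such
  that $v\tau$ has image $c\eta$ in
  $H^n(Y\times G_1\times G_2)\tens K$. The projector $\epsilon$ of $T$
  onto $N$ is $e\tens e$ or $e\tens1$. It is a $\bZ_p$-linear
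  combination of the endomorphisms $F^i\times F^j$ of $G_1\times G_2$,
  which commute with $\tau$. The same combination of pullbacks fixes
  $\eta$, since $F^*=u$ on the slope $0$ part of $H^1_\rig(E)$. Hence
  $v\epsilon\tau$ also has image $c\eta$.

  The pair $(g_1,g_2)$ defines a section of $Y\times G_1\times G_2$
  over $Y$, and so a morphism
  $\sigma:\bZ_p\to\bZ_p[Y\times G_1\times G_2]$. The element
  $v\epsilon\tau\sigma$ of $H^n(Y,M)$ has image
  $c\,\beta\cup g_1^*\xi_1\cup g_2^*\xi_2$. It belongs to the subgroup
  $v(H^0(Y,N))$, which is $p$-divisible by proposition \ref{prop:N}.
\end{demo}

\section{The main theorem}
\label{sec:main}

We first treat finite generation, for which the finite \'etale site
suffices. Abe and Crew compare Euler characteristics in an
Artin-Schreier cover. In higher dimensions these may all vanish, so we
bound individual Betti numbers instead. The d\'evissage is the usual
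one for covers of $p$-power degree; compare \cite[Thm.~1.6]{BLLS}.

\begin{lemma}\label{lemma:bound}
  Let $M\in D^+(X_\fet,\Lambda)$, and suppose that $H^q(Y,M)$ is
  finitely generated for all $q$ and all $Y$ in $\Fet(X)$. For each
  $n$, the rank of $H^n(Y,M)$ is bounded as $Y$ runs through the
  $\bZ/p$-torsors over $X$.
\end{lemma}
\begin{demo}
  By Cohen's theorem $\Lambda$ is finite over a regular local subring
  with residue field $k$. Restricting scalars, we may assume that
  $\Lambda$ is regular. Then $k$ is a perfect $\Lambda$-module, so
  $\bar M=M\tens^L_\Lambda k$ is in $D^+(X_\fet,k)$, and
  $R\Gamma(Y,\bar M)=R\Gamma(Y,M)\tens^L_\Lambda k$ has
  finite-dimensional cohomology groups. Moreover
  \[
    \operatorname{rank}H^n(Y,M)\le\dim_kH^n(Y,\bar M).
  \]
  To see this, truncate $R\Gamma(Y,M)$ in a high degree, which changes
  neither side, and represent the result by a minimal complex of finite
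  free modules.

  If $\pi:Y\to X$ is a $\bZ/p$-torsor, $\pi_*k$ is a successive
  extension of $p$ copies of $k$. Since
  $R\pi_*\pi^*\bar M=\bar M\tens_k\pi_*k$, we get
  $\dim H^n(Y,\bar M)\le p\dim H^n(X,\bar M)$.
\end{demo}

\begin{thm}\label{thm:fg}
  Let $X$ be a separated $k$-scheme of finite type, some finite \'etale
  cover of which has a dominant morphism to $\bA^1_k$. For instance $X$
  may be any quasi-affine $k$-scheme of finite type and positive
  dimension. If $M$ is a model of $H^\cdot_\rig$ or of
  $H^\cdot_{\rig,c}$ on $\Fet(X)$, then $H^n(Y,M)$ fails to be finitely
  generated for some $n$ and some $Y$ in $\Fet(X)$.
\end{thm}
\begin{demo}
  We may assume that there is a dominant $f:X\to\bA^1$. For $m$ prime
  to $p$ let $C_m\to\bA^1$ be the cover $y^p-y=x^m$. Its smooth
  compactification $\bar C_m$ has genus $(p-1)(m-1)/2$. For a scheme
  $S$ over $X$ write $S_m=S\times_{\bA^1}C_m$. By lemma
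  \ref{lemma:bound} it is enough to find $n$ such that $\dim H^n(X_m)$
  is unbounded.

  Choose a smooth connected curve $Z/\bar k$ and a map
  $Z\to X_{\bar k}$ along which $f$ is not constant. Then $Z_m$ is a
  smooth curve dominating $\bar C_{m,\bar k}$, so the map
  $H^1_\rig(\bar C_m)\to H^1_\rig(Z_m)$ is injective. It factors
  through $H^1_\rig(X_m)$, and therefore
  \begin{equation}\label{eq:b1}
    \dim H^1_\rig(X_m)\ge(p-1)(m-1).
  \end{equation}

  For compact supports we may compute dimensions with $k$ algebraically
  closed and $X$ reduced. Let $S$ be the union of the irreducible
  components on which $f$ is constant. Then $X-S$ has dimension
  $d\ge1$. Choose a smooth open $U\subset X-S$ of pure dimension $d$
  whose complement $S'$ in $X-S$ has smaller dimension. The scheme
  $S_m$ is a disjoint union of $p$ copies of $S$, and the number of
  irreducible components of $S'_m$ is bounded. So $H^{2d-2}_{\rig,c}(S_m)$
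  and $H^{2d-2}_{\rig,c}(S'_m)$ have bounded dimension. By the
  localization sequences, so does the kernel of
  \[
    H^{2d-1}_{\rig,c}(U_m)\to H^{2d-1}_{\rig,c}(X_m).
  \]
  The source is dual to $H^1_\rig(U_m)$, whose dimension is unbounded by
  (\ref{eq:b1}) applied to $U$.
\end{demo}

A globally perfect model has finitely generated cohomology, so theorem
\ref{thm:fg} contains the main theorem of \cite{AC}. We now drop all
conditions on the torsion.

\begin{thm}\label{thm:main}
  Let $k$ be any field of characteristic $p$, let $X$ be a nonempty
  smooth affine $k$-scheme of pure dimension $d\ge2$, and let
  $\lambda\in\bQ$. Suppose that either
  \begin{itemize}
  \item $H^\cdot=H^\cdot_\rig$, $\ 2\le n\le d$ and $0\le\lambda<n-1$, or
  \item $H^\cdot=H^\cdot_{\rig,c}$, $\ d+2\le n\le 2d$ and
    $n-d\le\lambda\le d$.
  \end{itemize}
  There are a finite \'etale cover $Y\to X$ and a nonzero class in
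  $H^n(Y)$ of slope $\lambda$ that is divisible in every model $M$ of
  $H^\cdot$ on $\Prj(X)$. In particular $L^n(Y,M)$ is not finitely
  generated for any model $M$.
\end{thm}
\begin{demo}
  We first attach a curve to each rational $\mu\in[0,1]$. Choose an
  abelian variety $G/\bF_p$ and a nonzero $\xi\in H^1_\rig(G)$ of slope
  $\mu$, with $G=E$ if $\mu\in\{0,1\}$ and $G$ of $p$-rank zero
  otherwise. For $\mu=1/2$ we take a supersingular elliptic curve. In
  the remaining cases write $\min(\mu,1-\mu)=s/m$. The roots of
  $t^2+p^st+p^m$ are Weil $p^m$-numbers of slopes $\mu$ and $1-\mu$.
  They come from an abelian variety over $\bF_{p^m}$ \cite{Tate}, and
  we take its Weil restriction to $\bF_p$.

  Over a finite extension of $\bF_p$ there is a smooth projective curve
  in $G$ whose Jacobian maps onto $G$. Regard it as a curve over
  $\bF_p$ and shrink it as in lemma \ref{lemma:curve}. We obtain a
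  connected finite \'etale cover $C\to\bA^1_{\bF_p}$ and a map
  $g:C\to G$ such that $a=g^*\xi$ is nonzero. By duality there is a
  $b\in H^1_{\rig,c}(C)$ of slope $1-\mu$ with $a\cup b\ne0$.

  Apply this to numbers $\mu_1,\dots,\mu_d$, to be chosen below. We get
  $C_i$, $a_i$, $b_i$, and we put $P=(C_1\times\dots\times C_d)_k$.

  In the first case take $\mu_1=0$ and
  $\mu_2=\lambda-\lfloor\lambda\rfloor$. Since
  $\lfloor\lambda\rfloor\le n-2$ we can choose
  $\mu_3,\dots,\mu_n\in\{0,1\}$ with sum $\lfloor\lambda\rfloor$. The
  other $\mu_i$ are arbitrary. Put
  \[
    \gamma=a_1\tens\dots\tens a_n\tens1\tens\dots\tens1 .
  \]
  In the second case take $\mu_i=0$ for $i\le n-d$. Since
  $0\le d-\lambda\le2d-n$ we can choose the other $2d-n$ numbers with
  sum $d-\lambda$. Put
  \[
    \gamma=(a_1\cup b_1)\tens\dots\tens(a_{n-d}\cup b_{n-d})
    \tens b_{n-d+1}\tens\dots\tens b_d .
  \]
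  In both cases $\gamma\in H^n(P)$ is nonzero of slope $\lambda$, and
  $\mu_1=0$, $\mu_2<1$. Also $\gamma=\beta\cup a_1\cup a_2$ for some
  $\beta\in H^{n-2}(P)$; in the second case this uses $n-d\ge2$.

  Choose a Noether normalization $X\to\bA^d_k$ and let
  $Y=X\times_{\bA^d}P$. Then $Y\to X$ is a finite \'etale cover, and
  $Y\to P$ is finite and surjective. So the pullback of $\gamma$ to $Y$
  is nonzero. By theorem \ref{thm:divisible} it is divisible in the
  restriction to $\Prj(Y)$ of any model on $\Prj(X)$.
\end{demo}

\section{The remaining slopes}
\label{sec:sharp}

In this section $k$ is perfect and $\Lambda=W$. Let $\Sm$ be the
category of smooth quasiprojective $k$-schemes with the \'etale
topology. We write $H^n_\rig(Y)_\lambda$ for the summand of slope
$\lambda$.

\begin{thm}\label{thm:sharp}
  There is an object $M$ of $D^+(\Sm,W)$ with functorial isomorphisms
  $H^n(Y_\et,M)\tens_WK_0\simeq H^n_\rig(Y)$, such that for all $n$ and
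  all $Y$ in $\Sm$ the image of
  \[
    H^n(Y_\et,M)\to\bigoplus_{\lambda\ge n-1}H^n_\rig(Y)_\lambda
  \]
  is a finitely generated $W$-module.
\end{thm}

We use the de Rham-Witt complex $W\Omega$ of \cite{Illusie}, with its
canonical filtration $\Fil^i$ and its operators $F$ and $V$. Its
subcomplex $\Wd$ is a complex of \'etale sheaves on $\Sm$, stable under
$F$ and $V$ \cite[\S1]{DLZ}. On both complexes the absolute Frobenius
induces the endomorphism $\varphi$ that equals $p^mF$ in degree $m$.

\begin{lemma}\label{lemma:etale}
  There are functorial isomorphisms
  $H^n(Y_\et,\Wd)\tens\bQ\simeq H^n_\rig(Y)$, compatible with Frobenius.
\end{lemma}
\begin{demo}
  For the Zariski topology this is the comparison theorem of
  \cite[Thm.~4.40]{DLZ}. So the Zariski cohomology sheaves of
  $\Wd\tens\bQ$ are the sheafifications of the presheaves $H^q_\rig$.
  These are homotopy invariant presheaves of $\bQ$-vector spaces with
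  transfers, because rigid cohomology factors through Voevodsky's
  category of motives \cite[Thm.~3]{CD}. The Zariski sheafification of
  such a presheaf is an \'etale sheaf, with the same Zariski and
  \'etale cohomology \cite[13.9, 14.22, 14.23, 22.1, 22.2]{MVW}. Now
  compare the two hypercohomology spectral sequences.
\end{demo}

In the next two lemmas $k$ is algebraically closed and $Y$ is in $\Sm$.

\begin{lemma}\label{lemma:oc}
  Let $r,s,c\ge0$ be integers with $r+s>0$. If $\omega$ is a section of
  $W\Omega_Y$ such that $F^r\omega-p^cV^s\omega$ is overconvergent,
  then $\omega$ is overconvergent.
\end{lemma}
\begin{demo}
  First let $A$ be a polynomial ring in $d$ variables. Every
  $\omega\in W\Omega_A$ is a convergent sum of homogeneous components
  $\omega_\kappa$, with weights $\kappa\in\bZ[1/p]_{\ge0}^d$
  \cite[\S2]{LZ}. The $\Fil^i$ are homogeneous ideals. Weights add in
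  products, are multiplied by $p$ under $F$, and are divided by $p$
  under $V$. Let $|\kappa|$ be the sum of the entries of $\kappa$, and
  for $i\ge1$ put
  \[
    \delta_i(\omega)=\max\{|\kappa|:\omega_\kappa\notin\Fil^i\}.
  \]
  The set is finite, and we take the maximum to be $0$ if it is empty.
  By the definition in \cite{DLZ}, $\omega$ is overconvergent when the
  order of $\omega_\kappa$ for the canonical filtration is at least
  $\varepsilon|\kappa|-C$, for some $\varepsilon>0$ and some $C$. This
  says exactly that $\delta_i(\omega)=O(i)$. We have
  \[
    \delta_i(\omega+\eta)\le\max(\delta_i(\omega),\delta_i(\eta)),\qquad
    \delta_i(\omega\eta)\le\delta_i(\omega)+\delta_i(\eta),
  \]
  and also
  \begin{equation}\label{eq:delta}
    \delta_i(V\omega)\le\delta_i(\omega)/p,\qquad
    p\,\delta_i(\omega)\le\delta_i(F\omega).
  \end{equation}
  For the last inequality, suppose $F\omega_\kappa\in\Fil^i$. Then
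  $p\omega_\kappa=VF\omega_\kappa\in\Fil^{i+1}$, and so
  $\omega_\kappa\in\Fil^i$ by \cite[I.3.4]{Illusie}.

  The lemma is Zariski local, and it is trivial in dimension zero. By
  \cite{Kedlaya} a closed point of $Y$ has a neighborhood that is
  finite \'etale over $\Spec k[x_1,\dots,x_d]$. Choose a function $y$
  separating the points of the fiber through the given point. After
  inverting a nonconstant $g\in k[x]$ we may then assume that
  $Y=\Spec B$, where $B$ is finite \'etale over $k[x][1/g]$ and is
  generated by $y$. After a linear change of coordinates and a scaling,
  $g$ is monic in $x_1$. Put $t=x_1+g^{-p}$ and
  $A=k[t,x_2,\dots,x_d]$. Then
  \[
    k[x][1/g]=A[x_1]/((x_1-t)g^p+1)
  \]
  is finite \'etale over the polynomial ring $A$, and is generated by
  $x_1$.

  By \cite[Prop.~1.9]{DLZ}, if $R'=R[z]$ is finite \'etale of degree
  $N$ over a smooth algebra $R$, then
  $\Wd_{R'}=\bigoplus_{j<N}[z]^j\Wd_R$. The same holds for $W\Omega$ by
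  \'etale base change. Applying this twice, we get a basis $(b_\nu)$ of
  $B$ over $A$, consisting of monomials in $x_1$ and $y$, with
  \[
    W\Omega_B=\bigoplus_\nu[b_\nu]W\Omega_A,\qquad
    \Wd_B=\bigoplus_\nu[b_\nu]\Wd_A .
  \]
  The $p$-th power of a generator of an \'etale algebra is again a
  generator, so the basis $(b_\nu^p)$ has the same properties.

  For $\omega\in W\Omega_B$ let $\delta_i(\omega)$ be the maximum of
  $\delta_i$ on its coordinates in the first basis, and
  $\delta'_i(\omega)$ the maximum in the second. The two transition
  matrices have entries in $W^\dagger(A)$, so
  $|\delta_i-\delta'_i|=O(i)$, uniformly in $\omega$. We have
  $F([b_\nu]\eta)=[b_\nu^p]F\eta$ and $V([b_\nu^p]\eta)=[b_\nu]V\eta$.
  So the inequalities (\ref{eq:delta}) hold on $W\Omega_B$ up to an
  error $O(i)$. If $F^r\omega-p^cV^s\omega$ is overconvergent, it
  follows that
  \[
    p^r\delta_i(\omega)\le\delta_i(F^r\omega)+O(i)
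    \le\delta_i(V^s\omega)+O(i)\le p^{-s}\delta_i(\omega)+O(i).
  \]
  Since $\delta_i(\omega)$ is finite and $p^r>p^{-s}$, we conclude that
  $\delta_i(\omega)=O(i)$.
\end{demo}

For $s=0$ the point of the next lemma is that
$H^1(Y,W\Omega^j_{\log})$ has finite torsion. This was proved by Bosco
\cite[\S4]{Bosco}, also by means of an alteration.

\begin{lemma}\label{lemma:sep}
  Suppose that $r,s>0$, or that $(r,s)=(1,0)$. Let $\Theta$ be the
  complex $F^r-V^s:W\Omega^j\to W\Omega^j$ in degrees $0$ and $1$. For
  $q\le1$ the quotient of $H^q(Y_\et,\Theta)$ by its torsion is
  $p$-adically separated.
\end{lemma}
\begin{demo}
  The group $W\Omega^j(Y)$ is separated and torsion free, which settles
  the case $q\le0$. The group $D=H^1(Y_\et,\Theta)$ is derived
  $p$-complete, since
  $R\Gamma(Y,W\Omega^j)=R\varprojlim_iR\Gamma(Y,W_i\Omega^j)$. In
  particular it has no nonzero divisible subgroup. If $D[p]$ is finite,
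  the torsion of $D$ is therefore finite. The quotient is then derived
  complete and torsion free, hence separated. Now $D[p]$ is a quotient
  of $H^0(Y_\et,\Theta/p)$, so it suffices to show that this group is
  finite.

  Suppose $s>0$. If $Fx=Vy$ in $W\Omega^j$, then $dy=FdVy=pF^2dx$. By
  \cite[I.3.21]{Illusie} a form whose differential is divisible by $p$
  lies in the image of $F$. So $y=Fz$ for some $z$, and then $x=Vz$.
  Thus $F$ is injective on $W\Omega^j/V$, and $V$ is injective on
  $W\Omega^j/F$. In the exact sequence
  \[
    0\to W\Omega^j/F\xrightarrow{V}W\Omega^j/p\to W\Omega^j/V\to0
  \]
  the operator $F^r-V^s$ acts as $-V^s$ on the left and as $F^r$ on the
  right. It is therefore injective in the middle, and
  $H^0(Y_\et,\Theta/p)=0$.

  Suppose $(r,s)=(1,0)$. Then $\Theta/p\simeq\Omega^j_{\log}$ by
  \cite[I.5.7]{Illusie}. Forms pull back injectively under a
  generically \'etale alteration. So by \cite[Thm.~4.1]{deJong} we may
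  assume that $Y$ is the complement of a normal crossing divisor $Z$ in
  a smooth projective $\bar Y$. At a generic point, a section of
  $\Omega^j_{\log}$ is a sum of forms
  $d\log f_1\wedge\dots\wedge d\log f_j$ \cite[Thm.~2.1]{BK}. It is
  therefore a closed form in the finite-dimensional space
  $H^0(\bar Y,\Omega^j(\log Z))$, fixed by the Cartier operator. A
  $p^{-1}$-linear operator on a finite-dimensional space has only
  finitely many fixed vectors.
\end{demo}

\begin{demo}[Proof of theorem \ref{thm:sharp}.]
  Assume first that $k$ is algebraically closed. Let $\lambda=a/b\ge0$
  be in lowest terms, and put $\bZ_{p^b}=W(\bF_{p^b})$. Let
  $Q=W\Omega/\Wd$. For $\Omega$ equal to any of $\Wd$, $W\Omega$ and
  $Q$, put
  \[
    S_\lambda(\Omega)=\operatorname{Cone}
    (\varphi^b-p^a:\Omega\to\Omega)[-1].
  \]
  This is a complex of $\bZ_{p^b}$-modules with a natural map to
  $\Omega$. Define
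  \[
    M=\bigoplus_{\lambda\ge0}W\tens_{\bZ_{p^b}}S_\lambda(\Wd)
    \ \longrightarrow\ \Wd .
  \]
  Cohomology commutes with direct sums and with the flat extensions
  $\bZ_{p^b}\to W$. By the Dieudonn\'e-Manin classification,
  $\varphi^b-p^a$ is surjective on $H^n_\rig(Y)$, and its kernel
  $D_\lambda$ satisfies
  $W\tens_{\bZ_{p^b}}D_\lambda=H^n_\rig(Y)_\lambda$. Lemma
  \ref{lemma:etale} then gives
  $H^n(Y_\et,S_\lambda(\Wd))\tens\bQ=D_\lambda$. The slopes of rigid
  cohomology are nonnegative, so $M\to\Wd$ induces the required
  comparison isomorphisms.

  Let $L_\lambda\subset D_\lambda$ be the quotient of
  $H^n(Y_\et,S_\lambda(\Wd))$ by its torsion. The image of
  $H^n(Y_\et,M)$ is $\bigoplus W\tens L_\lambda$, and almost all the
  summands are zero. We must show that $L_\lambda$ is finitely
  generated when $\lambda\ge n-1$. Since $D_\lambda$ has finite
  dimension over $\bQ_p$, it is enough to show that $L_\lambda$ is
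  $p$-adically separated.

  Put $j=\lfloor\lambda\rfloor$, $s=a-jb$ and $r=b-s$. Then $n\le j+1$,
  and $(r,s)$ is as in lemma \ref{lemma:sep}. In degree $m$ we have
  \[
    \varphi^b-p^a=
    \begin{cases}
      p^{mb}F^b\,(1-p^{a-(m+1)b}V^b)&\text{if }m<j,\\
      p^{jb}F^s\,(F^r-V^s)&\text{if }m=j,\\
      -p^a\,(1-p^{mb-a}F^b)&\text{if }m>j.
    \end{cases}
  \]
  As $FV=VF=p$, the factor in front of each parenthesis has kernel and
  cokernel killed by a power of $p$. For $m\ne j$ the factor in
  parentheses is bijective on $W\Omega^m$, by a geometric series. Filter
  $S_\lambda(W\Omega_Y)$ by the degree $m$, which takes finitely many
  values. We find that $H^n(Y_\et,S_\lambda(W\Omega))$ is isomorphic to
  $H^{n-j}(Y_\et,\Theta)$ modulo groups of finite exponent. The torsion
  free quotients of these two groups thus embed in one another, and by
  lemma \ref{lemma:sep} they are separated.

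  By lemma \ref{lemma:oc} the factor in parentheses is injective on
  $Q^m$ for $m\le j$. For $m<j$ it is also surjective on $Q^m$, being so
  on $W\Omega^m$. Hence $S_\lambda(Q)\tens\bQ$ has no cohomology sheaves
  in degrees $\le j$, and $H^{n-1}(Y_\et,S_\lambda(Q))$ is torsion. It
  follows that $L_\lambda$ embeds in the torsion free quotient of
  $H^n(Y_\et,S_\lambda(W\Omega))$. So $L_\lambda$ is separated, as
  required.

  Now let $k$ be any perfect field, and let $\bar M$ be the complex just
  constructed over $\bar k$. For a sheaf $\cF$ over $\bar k$ put
  $\rho_*\cF(Y)=\cF(Y_{\bar k})$. Define $M$ by a distinguished triangle
  \[
    M\to\Wd\oplus R\rho_*\bar M\to R\rho_*\Wd\to M[1].
  \]
  Then $M\to\Wd$ is an isomorphism on rational cohomology, and the
  injection $H^n_\rig(Y)\to H^n_\rig(Y_{\bar k})$ carries $L^n(Y,M)$
  into $L^n(Y_{\bar k},\bar M)$. This injection respects slopes. So the
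  projection of $L^n(Y,M)$ to the slopes $\ge n-1$ is bounded, and
  therefore finitely generated.
\end{demo}

An injective \'etale sheaf has no higher \v Cech cohomology for finite
\'etale coverings, so its restriction to $\Prj(X)$ is acyclic. An
injective resolution of $M$ thus restricts to a model on $\Prj(X)$ with
the same cohomology groups. Together with theorem \ref{thm:main} this
gives the exact range.

\begin{cor}\label{cor:iff}
  Let $X$ be a nonempty smooth affine scheme of pure dimension $d$ over
  a perfect field. Let $0\le n\le d$ and let $\lambda\ge0$ be rational.
  The following are equivalent:
  \begin{itemize}
  \item $H^\cdot_\rig$ has a model $M$ on $\Prj(X)$ such that
    $L^n(Y,M)\cap H^n_\rig(Y)_\lambda$ is finitely generated for every
    $Y$ in $\Fet(X)$;
  \item $\lambda\ge n-1$.
  \end{itemize}
\end{cor}

\section{Examples}
\label{sec:examples}

In this section $\Lambda=W$. In theorem \ref{thm:fg} it is not enough
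to assume that $X$ is not proper. If $k$ is algebraically closed, the
complement of a point in $\bP^2$ is simply connected, and any choice of
lattices in its cohomology gives a globally perfect model.

Theorem \ref{thm:main} becomes false if $\Prj(X)$ is replaced by
$\Fet(X)$. Let $X$ be smooth and connected. By Galois descent
$Y\mapsto H^n(Y)$ is a sheaf on $\Fet(X)$, that is, a discrete
representation of $\pi_1(X)$ over $K_0$. It is a direct sum of
finite-dimensional representations. Choose a stable lattice in each,
and let $L^n$ be their sum. The higher cohomology of a profinite group
is torsion, so $M=\bigoplus_nL^n[-n]$ is a model. The module
$L^n(Y,M)=L^n(Y)$ is finitely generated, because only finitely many
summands have nonzero sections over $Y$.

The hypothesis $d\ge2$ is also necessary. For a smooth curve over a
perfect field, every slope of $H^n_\rig$ is at least $n-1$. So the
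theory of theorem \ref{thm:sharp} gives lattices in the whole rigid
cohomology of every smooth curve. By theorem \ref{thm:fg}, each smooth
affine curve has a finite \'etale cover on which the torsion of this
theory is not finitely generated.

With compact supports the failure can be seen on $X$ itself: if $X$ is
as in theorem \ref{thm:main}, then for every model on $\Prj(X)$ the map
\[
  H^{2d}(X,M)\to H^{2d}_{\rig,c}(X)
\]
is \emph{surjective}. To see this, take $Y$ as in the proof of that
theorem, with all $\mu_i=0$. Since $H^0_\rig(C_i)$ is a field, the
K\"unneth formula shows that $a_1\cup a_2$ is nonzero on each connected
component of $P$. The same is then true on $Y$, so cup product with
this class is injective on $H^0_\rig(Y)$. By duality every class in
$H^{2d}_{\rig,c}(Y)$ has the form $\beta\cup a_1\cup a_2$, and so is
divisible by theorem \ref{thm:divisible}. The trace map
$H^{2d}(Y,M)\to H^{2d}(X,M)$ now shows that every class in
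$H^{2d}_{\rig,c}(X)$ is divisible. For $\Lambda=W$ a divisible class
lies in $L^{2d}(X,M)$. Thus no model singles out a lattice even in
$H^4_{\rig,c}(\bA^2)$.

Finally let $k$ be perfect and $X=(E-\{0\})^d_k$. The space
$H^n_\rig(X)$ has a basis of products of $n$ classes pulled back from
$H^1_\rig(E)$, each of slope $0$ or $1$. Such a product has slope
$<n-1$ exactly when at least two of its factors have slope $0$. By
theorems \ref{thm:divisible} and \ref{thm:sharp}, the classes divisible
in every model on $\Prj(X)$ are precisely those in
$\bigoplus_{\lambda<n-1}H^n_\rig(X)_\lambda$. We have not determined
this subspace for an arbitrary smooth affine variety. Nor have we
decided whether cohomology with compact supports has a model on
$\Prj(X)$ that gives lattices in the two remaining degrees, $d$ and
$d+1$.

\end{document}
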